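\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\disk}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\q}{\mathsf q}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

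\title[Comparison with the disk at every field strength]
{A sharp comparison with the disk\\ for the magnetic Neumann Laplacian\\ at every field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetic Laplacian, Neumann condition, exterior domain, rolling radius, eigenvalue optimization}
\subjclass{35P15; 58J50, 35Q40}

\begin{document}

\begin{abstract}
We find the optimal lower bound for the magnetic Neumann Laplacian under a
rolling disk condition. If a planar open set is a union of disks of radius $R$
and the magnetic field is at least $b$, then the ground state energy is at least
that of the disk of radius $R$ in the field $b$, minimized over real angular
momenta. The exterior of the disk plays the same role among exteriors of convex
obstacles with curvature at least $1/R$. There is no restriction on $b$, on the
fluxes or, in the first case, on the topology, and only the disk and its exterior
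attain the bounds. As a consequence, the two-term strong field expansion becomes
a lower bound with a universal remainder. The comparison also holds for
attractive Robin conditions and for the magnetic Steklov problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

For a uniform magnetic field and a Dirichlet condition, the disk has the smallest
ground state energy among planar domains of given area, whatever the strength of
the field. This is a theorem of Erd\H{o}s~\cite{E}. With a Neumann condition the
ground state of the disk has an angular momentum that grows with the field, and
symmetrization is no longer available.

Fournais and Helffer~\cite{FH} asked whether the disk maximizes the Neumann
energy among simply connected domains of given area. This was proved
in~\cite{CLPS2} in the weak field regime where the ground state of the disk is
radial; see also~\cite{KL}. Kachmar, Lotoreichik and Sundqvist~\cite{KLS} took up
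the extremal role of the exterior of the disk. They showed that it is a local
maximizer under a moment constraint, in a range of fields where the angular
momentum equals one. For star-shaped bounded domains there is an upper bound at
all fields, which contains a shape factor~\cite{LS}.

A lower bound requires control of the boundary, since thin parts and sharp tips
carry states of small energy. Building on~\cite{EKP}, Colbois, L\'ena, Provenzano
and Savo~\cite[Thm.~2.5]{CLPS} proved that a smooth bounded domain with rolling
radius $R$ has energy at least $c\min\{b^2R^2,b\}$ in the uniform field $b$, for
some universal $c>0$. Sharp information has been of an asymptotic nature. For a
fixed smooth bounded domain, Helffer and Morame~\cite{HM} showed that the energy
is
\begin{equation}\label{eq:HM}
  \Theta_0b-C_1\kappa_{\max}b^{1/2}+\cO(b^{1/3})\qquad(b\to+\infty),
\end{equation}
where $\Theta_0\approx0.590$ and $C_1\approx0.254$ are universal and
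$\kappa_{\max}$ is the largest curvature of the boundary. Even for the disk,
several non-asymptotic properties of the energy were established only
recently~\cite{LeS}.

In this paper we solve the minimization problem under the rolling condition, for
every field strength, and identify the disk and its exterior as the extremal
sets. The results are stated in Theorems~\ref{thm:main} and~\ref{thm:uniform}.
They are global in the domain, they cover arbitrarily large angular momenta, and
they allow variable fields. They do not settle the maximization problems at fixed
area raised in~\cite{FH,KLS}.

\subsection{The magnetic Laplacian and the rolling condition}

Let $U\subset\R^2$ be open and non-empty, and let $\Ab\in C^1(U;\R^2)$. We write
$\nabla_\Ab=\nabla-\ii\Ab$ and
$H^1_\Ab(U)=\{u\in L^2(U)\colon\nabla_\Ab u\in L^2(U)\}$. The bottom of the
spectrum of the magnetic Neumann Laplacian is
\begin{equation}\label{eq:lambda}
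  \lambda_1(\Ab,U)=\inf_{0\neq u\in H^1_\Ab(U)}
  \frac{\int_U|\nabla_\Ab u|^2\dd x}{\int_U|u|^2\dd x}.
\end{equation}
When $\Ab=b\Ab_0$, with $\Ab_0(x)=\frac12(-x_2,x_1)$, we denote it by
$\lambda_1(b,U)$.

Let $\disk_R=\{|x|<R\}$ and $\disk_R^\ext=\{|x|>R\}$. We say that $U$ is
\begin{itemize}
\item of \emph{interior type} $R$ if it is a union of translates of
$\cM^\inn\coloneqq\disk_R$;
\item of \emph{exterior type} $R$ if it is a union of translates of
$\cM^\ext\coloneqq\disk_R^\ext$ and $U\neq\R^2$.
\end{itemize}
The symbol $\sharp$ will stand for either $\inn$ or $\ext$.

Every domain with compact $C^2$ boundary, bounded or exterior and of any
topology, is of interior type $R$, with $R$ its rolling radius. If $\Omega$ is
bounded and convex with $C^2$ boundary, then Blaschke's rolling
theorems~\cite{Bl} show that $\Omega$ is of interior type $1/\kappa_{\max}$. They
also show that $\Omega^\ext=\R^2\setminus\overline\Omega$ is of exterior type
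$1/\kappa_{\min}$ if $\kappa_{\min}>0$. No smoothness is required in the
definitions.

\subsection{The comparison theorem}

Set $I^\inn=(0,R)$ and $I^\ext=(R,+\infty)$. For $b>0$ and a \emph{real} number
$m$, let $\mu^\sharp(m)$ be the lowest eigenvalue of the form
\begin{equation}\label{eq:fibre}
  \q_m(f)=\int_{I^\sharp}\bigl(|f'|^2+P_m^2|f|^2\bigr)r\dd r,
  \qquad P_m(r)=\frac mr-\frac{br}2,
\end{equation}
taken on its maximal domain in $L^2(I^\sharp;r\dd r)$. Separation of variables
gives $\lambda_1(b,\cM^\sharp)=\inf_{m\in\Z}\mu^\sharp(m)$. We define
\[
  \Lambda^\sharp(b,R)=\inf_{m\in\R}\mu^\sharp(m).
\]

\begin{theorem}\label{thm:main}
Let $b,R>0$. Let $U$ be of interior type $R$ \textup{(}$\sharp=\inn$\textup{)} or
of exterior type $R$ \textup{(}$\sharp=\ext$\textup{)}, and let
$\Ab\in C^1(U;\R^2)$ satisfy $\curl\Ab\geq b$. Then
\begin{equation}\label{eq:main}
  \lambda_1(\Ab,U)\geq\Lambda^\sharp(b,R).
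\end{equation}
The constant is optimal for every $b$ and $R$, already for $U=\cM^\sharp$. If $U$
is connected, equality holds in~\eqref{eq:main}, and the infimum
in~\eqref{eq:lambda} is attained, then $U$ is a translate of $\cM^\sharp$ and
$\curl\Ab\equiv b$.
\end{theorem}

We will see that $\mu^\sharp$ has a unique minimizer $m^\sharp$. By scaling, it
depends only on $bR^2$. It decides when the disk with the standard potential is
itself optimal.

\begin{theorem}\label{thm:uniform}
Let $b,R>0$, and consider the pairs $(U,\Ab)$ allowed in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The inequality
\[
  \lambda_1(\Ab,U)\geq\lambda_1(b,\cM^\sharp)
\]
holds for all such pairs if and only if $m^\sharp(bR^2)$ is an integer.
\item We have $m^\inn(\beta)=0$ for $0<\beta\leq2$. In both cases there is a
sequence $\beta_n\to+\infty$ with $m^\sharp(\beta_n)=n$ for all large integers
$n$.
\item There is a universal constant $C$ such that, for all $b$, $R$ and all such
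pairs,
\[
  \lambda_1(\Ab,U)\geq\lambda_1(b,\cM^\sharp)-\frac C{R^2}.
\]
In the exterior case one can take $C=\frac14$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:HM}
There is a universal constant $C$ such that, for all $b,R>0$ and
$\curl\Ab\geq b$,
\begin{align*}
  \lambda_1(\Ab,U)&\geq\Theta_0b-C_1\frac{b^{1/2}}R-\frac C{R^2}
  &&\text{if $U$ is of interior type $R$,}\\
  \lambda_1(\Ab,U)&\geq\Theta_0b+C_1\frac{b^{1/2}}R-\frac C{R^2}
  &&\text{if $U$ is of exterior type $R$.}
\end{align*}
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item For $bR^2\leq2$ and for $bR^2=\beta_n$, the disk is the \emph{unique}
minimizer of $\lambda_1(b,\cdot)$ among bounded connected sets of interior type
$R$. Indeed, such sets have the cone property, so the infimum
in~\eqref{eq:lambda} is attained. Likewise, along the exterior sequence
$\beta_n$, the disk is the unique minimizer of $\lambda_1(b,\Omega^\ext)$ among
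smooth convex obstacles with curvature at least $1/R$. Here we use that
$\Lambda^\ext<b$ and that the spectrum below $b$ is discrete.
\item For convex domains, Corollary~\ref{cor:HM} is the lower bound
in~\eqref{eq:HM} with the remainder $C\kappa_{\max}^2$. It is uniform in the
domain and valid for all $b$.
\item Without convexity, a curvature bound cannot replace the rolling condition.
A dumbbell with a long thin handle can have bounded curvature and arbitrarily
small energy.
\end{enumerate}
\end{remark}

\subsection{Method}

We add two divergences to the energy density, with coefficients that depend only
on a depth function of $U$, and obtain a non-negative quadratic form at each
point.

The first divergence contains the current. It comes from the work of Correggi and
Rougerie on surface superconductivity~\cite{CR}; see also~\cite{CG}. They
integrate the current by parts against a potential function and prove that the
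resulting cost function is positive. They do so for the half-plane and, in an
asymptotic regime, in a boundary layer of the disk. Our bound $\tau\leq1$ in
Lemma~\ref{lem:tau} is the linear counterpart of that positivity.

The second divergence contains the density. Its coefficient $F$ turns out to be
non-negative on the whole model domain, for every $b$ (Lemma~\ref{lem:F}). This
sign lets us pass from the model to $U$ by a Laplacian comparison for the depth
function, as one does for non-magnetic eigenvalues~\cite{Ka}. No localization is
needed, and so there are no error terms.

Section~\ref{sec:model} treats the fibre operators, and
Section~\ref{sec:comparison} contains the comparison inequality. The results above
are proved in Section~\ref{sec:opt}. Appendix~\ref{sec:robin} deals with the Robin
and Steklov problems.

\section{The disk and its exterior}\label{sec:model}

We fix $b$, $R$ and $\sharp$, and mostly drop $\sharp$ from the notation. In this
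section $\|\cdot\|$ is the norm of $L^2(I;r\dd r)$.

\subsection{Fibre operators}

The eigenvalue $\mu(m)$ is simple. We denote by $f_m$ its positive normalized
eigenfunction, which satisfies $f_m'(R)=0$. In the exterior case $f_m(r)\to0$ as
$r\to+\infty$. In the interior case, for $m\geq0$,
\begin{equation}\label{eq:regular}
  f_m(r)=r^m\varphi(r),
\end{equation}
where $\varphi$ is smooth, even, and positive on $[0,R]$. Indeed, $\varphi$ is a
multiple of
$\ee^{-br^2/4}M\bigl(\frac{b-\mu(m)}{2b},m+1,\frac{br^2}2\bigr)$, where $M$ is
Kummer's function.

Since $(rP_m)'=-br$, an integration by parts gives
\begin{equation}\label{eq:factor}
  \q_m(f)-b\|f\|^2=\|f'-P_mf\|^2\pm\Bigl(m-\frac{bR^2}2\Bigr)|f(R)|^2,
\end{equation}
with the upper sign in the interior case. Take $f=r^m\ee^{-br^2/4}$, with $m=0$ in
the interior case and $m>bR^2/2$ in the exterior case. This shows that
\begin{equation}\label{eq:below}
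  \mu^\inn(0)<b\qquad\text{and}\qquad\Lambda^\sharp(b,R)<b.
\end{equation}
By~\eqref{eq:factor} we also have $\q_m(f)\geq b\|f\|^2$ when $f(R)=0$. The IMS
formula with the functions $\cos\vartheta$ and $\sin\vartheta$, where
$\vartheta=\frac\pi2\min\{|r-R|/L,1\}$, therefore yields
\begin{equation}\label{eq:IMS}
  \mu(m)\geq\min\Bigl\{b,\inf_{r\in I,\ |r-R|\leq L}P_m(r)^2\Bigr\}-\frac3{L^2}
  \qquad(L>0).
\end{equation}

\subsection{Admissible angular momenta}

To treat both cases together we use the distance $s=|r-R|$ to the boundary as the
variable. It ranges over $(0,\ell)$, and we put
\[
\begin{array}{llll}
  \ell=R, & w(s)=R-s, & p(s)=-P_m(w(s)) & \text{in the interior case},\\[2pt]
  \ell=+\infty, & w(s)=R+s, & p(s)=P_m(w(s)) & \text{in the exterior case}.
\end{array}
\]
We write $\lambda=\mu(m)$, $f(s)=f_m(w(s))$ and $g=f'/f$. Primes on these
functions denote derivatives with respect to $s$. Then
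\begin{equation}\label{eq:ode}
  (wp)'=-bw,\qquad (wg)'=w(p^2-g^2-\lambda),\qquad g(0)=0.
\end{equation}
Let
\[
  h(s)=\int_0^sp\,f^2\dd s'.
\]
We call $m\geq0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
  \mu(m)<b\qquad\text{and}\qquad0\leq2h(\ell)\leq f(\ell)^2,
\end{equation}
where the values at $\ell$ are limits. Except for the interior case with $m=0$,
we have $f(\ell)=0$, and the second condition reads $h(\ell)=0$.

\begin{lemma}\label{lem:adm}
The function $\mu$ attains its infimum, and every minimizer is admissible. In the
exterior case every minimizer satisfies $m>bR^2/2$. In the interior case $m=0$ is
admissible when $bR^2\leq2$.
\end{lemma}

\begin{proof}
We have $P_m^2=m^2/r^2-mb+b^2r^2/4$. In the exterior case $\mu$ is therefore
continuous, and~\eqref{eq:IMS} gives $\liminf_{|m|\to\infty}\mu(m)\geq b$.
By~\eqref{eq:below} there is a minimizer.

In the interior case $\mu(-m)=\mu(m)+2mb$, so only $m\geq0$ matters, and
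$\mu(m)\to+\infty$ as $m\to+\infty$. The function $\mu(m)+mb$ is non-decreasing
and concave in $m^2$, hence continuous for $m>0$. The equation for $f_0$ gives,
as $\varepsilon\to0^+$,
\begin{equation}\label{eq:eps}
\begin{aligned}
  \q_\varepsilon(r^\varepsilon f_0)-\mu(0)\|r^\varepsilon f_0\|^2
  &=\int_0^R\Bigl(\frac{2\varepsilon^2}{r^2}-\varepsilon b\Bigr)
    r^{2\varepsilon}f_0^2\,r\dd r\\
  &=\varepsilon\Bigl(f_0(0)^2-b\int_0^Rf_0^2\,r\dd r\Bigr)+o(\varepsilon).
\end{aligned}
\end{equation}
Thus $\mu$ is continuous at $0$ as well, and it has a minimizer. For $m=0$ the
last bracket equals $f(\ell)^2-2h(\ell)$, and $h(\ell)>0$. Hence $0$ is
admissible if it is a minimizer.

For any other minimizer $m$, in either case, we use
\begin{equation}\label{eq:shift}
  \q_{m'}(f_m)=\mu(m)+2(m'-m)\int_IP_mf_m^2\dd r
  +(m'-m)^2\int_I\frac{f_m^2}r\dd r.
\end{equation}
Minimality forces
\begin{equation}\label{eq:stat}
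  \int_IP_mf_m^2\dd r=0,
\end{equation}
that is, $h(\ell)=0$. In particular $P_m$ changes sign in $I$, which in the
exterior case means that $m>bR^2/2$.

Finally, in the interior case $r\partial_rf_0$ vanishes at $0$ and at $R$. Its
derivative $r(b^2r^2/4-\mu(0))f_0$ changes sign once, from negative to positive.
So $f_0$ decreases, and $b\int_0^Rf_0^2\,r\dd r\leq\frac12bR^2f_0(0)^2$. Together
with~\eqref{eq:below}, this proves the last claim.
\end{proof}

\subsection{Two multipliers}

From now on $m$ is admissible. We define
\begin{equation}\label{eq:def}
  \tau=\frac{2h}{f^2},\qquad F=\tau p-g,\qquad V=\frac{(wF)'}w.
\end{equation}
These functions are smooth on $[0,\ell)$, and $\tau(0)=F(0)=0$.
From~\eqref{eq:ode} we get
\begin{equation}\label{eq:tauV}
  \tau'=2(p-\tau g),\qquad V=p^2+g^2-2\tau gp+\lambda-b\tau.
\end{equation}

\begin{lemma}\label{lem:centre}
In the interior case, as functions of $r=R-s$, $\tau$ extends to a smooth even
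function and $F$ to a smooth odd function on $[-R,R]$. In particular $V$ is
continuous on $[0,\ell]$.
\end{lemma}

\begin{proof}
For $m=0$ we have $h=\frac b2\int_r^Ry\varphi(y)^2\dd y$, so $\tau$ is smooth and
even. For $m>0$ we use $h(\ell)=0$ and~\eqref{eq:regular} to write
\[
  h=\int_0^rP_mf_m^2\dd r'
  =r^{2m}\int_0^1\Bigl(m-\frac{br^2y^2}2\Bigr)y^{2m-1}\varphi(ry)^2\dd y.
\]
Hence $\tau$ is smooth and even, and equals $1$ at $r=0$. In both cases
\[
  F=(1-\tau)\frac mr+\tau\frac{br}2+\frac{\partial_r\varphi}\varphi
\]
is smooth and odd.
\end{proof}

\begin{lemma}\label{lem:tau}
On $(0,\ell)$ we have $g<p$ and $0<\tau<1$. Moreover, $p(0)>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ode},
\[
  \bigl(w(p-g)f^2\bigr)'=-wf^2\bigl((p-g)^2+b-\lambda\bigr)<0.
\]
The function $w(p-g)f^2$ tends to $0$ as $s\to\ell$. In the interior case this
holds because $p-g=br/2+\partial_r\varphi/\varphi$ is bounded. In the exterior
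case it holds because the function is monotone and, by the Cauchy--Schwarz
inequality, integrable. Hence $p-g>0$.

It follows that $(f^2-2h)'=-2(p-g)f^2<0$. Since $f^2-2h$ has a non-negative limit
at $\ell$ by~\eqref{eq:adm}, we get $\tau<1$.

The function $wp$ is strictly decreasing, so $p$ changes sign at most once, from
positive to negative. As $h(0)=0$ and $h(\ell)\geq0$, we must have $p(0)>0$ and
$h>0$ on $(0,\ell)$.
\end{proof}

The next lemma is what allows us to change the domain.

\begin{lemma}\label{lem:F}
We have $F\geq0$ on $[0,\ell)$.
\end{lemma}

\begin{proof}
Where $p\leq0$, Lemma~\ref{lem:tau} gives $F=(p-g)-(1-\tau)p>0$.

The set where $p>0$ is an interval $[0,s_0)$. In its interior $\tau g<p$, because
$g<p$ and $0<\tau<1$. So $\tau'>0$ there. Also $p'=-m/w^2-b/2<0$. Consequently
\[
  \Phi=(1-\tau^2)p^2+\lambda-b\tau
\]
is strictly decreasing on $(0,s_0)$. Put $G=wf^2F$. By~\eqref{eq:def}
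and~\eqref{eq:tauV},
\[
  G'=wf^2(V+2gF)=wf^2(p^2-g^2+\lambda-b\tau)=wf^2\Phi+(\tau p+g)G.
\]
Thus the derivative of
\[
  H(s)=G(s)\exp\Bigl(-\int_0^s(\tau p+g)\dd s'\Bigr)
\]
has the sign of $\Phi$. It changes sign at most once, from positive to negative,
so $H$ takes its minimum over $[0,s_0]$ at an endpoint.

We have $H(0)=0$. If $s_0<\ell$, then $p(s_0)=0$ and $H(s_0)>0$ by the first
paragraph. The equality $s_0=\ell$ occurs only in the interior case with $m=0$.
Then $p$ and $g$ are bounded and $w(\ell)=0$, so $H(s_0)=0$. In either case
$H\geq0$.
\end{proof}

\section{The comparison inequality}\label{sec:comparison}

In this section $U$ and $\Ab$ are as in Theorem~\ref{thm:main}, $B=\curl\Ab$, and
$m$ is admissible.

\subsection{The depth function}

For $a\in\R^2$ let $\delta_a(x)=R-|x-a|$ in the interior case and
$\delta_a(x)=|x-a|-R$ in the exterior case. Thus $a+\cM=\{\delta_a>0\}$, and
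\begin{equation}\label{eq:model-lap}
  |\nabla\delta_a|=1,\quad\Delta\delta_a=\frac{w'}w(\delta_a)
  \qquad\text{on }\{0<\delta_a<\ell\}.
\end{equation}
The set $S=\{a\colon a+\cM\subset U\}$ is closed and non-empty. In the exterior
case it is bounded, since $U\neq\R^2$. We can therefore define
\[
  d(x)=\max_{a\in S}\delta_a(x),\qquad U_0=\{0<d<\ell\}.
\]
The function $d$ is $1$-Lipschitz, and the assumption on $U$ says exactly that
$U=\{d>0\}$. At each point of $U_0$ some $\delta_a$ touches $d$ from below, so
$|\nabla d|=1$ almost everywhere in $U_0$. The set $U\setminus U_0=\{d=\ell\}$ is
empty in the exterior case. In the interior case $\nabla d=0$ almost everywhere
on it.

\begin{lemma}\label{lem:depth}
For every non-negative $\phi\in W^{1,1}(U)$ with compact support in $U$,
\begin{equation}\label{eq:depth}
  \int_U\bigl(F(d)\nabla d\cdot\nabla\phi+V(d)\phi\bigr)\dd x\leq0.
\end{equation}
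\end{lemma}

\begin{proof}
Let $\Psi(s)=\int_0^sF$. By Lemma~\ref{lem:centre} and~\eqref{eq:model-lap},
$\Psi(\delta_a)$ is smooth in all of $a+\cM$, and
$\Delta\Psi(\delta_a)=V(\delta_a)$.

Given $y\in U$, choose $a\in S$ with $\delta_a(y)=d(y)$. Since $\Psi$ is
non-decreasing by Lemma~\ref{lem:F}, we have $\Psi(d)\geq\Psi(\delta_a)$ near
$y$, with equality at $y$. Let $T_\varepsilon$ denote the average over circles of
radius $\varepsilon$. Taylor's formula for $\Psi(\delta_a)$ gives
\[
  \frac4{\varepsilon^2}\bigl(T_\varepsilon\Psi(d)-\Psi(d)\bigr)(y)
  \geq V(d(y))-C\varepsilon,
\]
uniformly for $y$ in compact subsets of $U$. We multiply by
$0\leq\phi\in C_c^\infty(U)$, integrate, move $T_\varepsilon$ onto $\phi$, and
let $\varepsilon\to0$. The result is
$\int\Psi(d)\Delta\phi\geq\int V(d)\phi$, which is~\eqref{eq:depth}. The general
case follows by mollification, since $F(d)\nabla d$ and $V(d)$ are locally
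bounded.
\end{proof}

\subsection{A lower bound with remainder}

In what follows $p$, $g$, $\tau$, $\tau'$, $F$ and $V$ are evaluated at $d(x)$.
On $U_0$ we put $n=\nabla d$ and $n^\perp=(-n_2,n_1)$. For $u\in H^1_\Ab(U)$ we
define
\[
  X=n\cdot\nabla_\Ab u-gu,\qquad Y=-\ii\,n^\perp\cdot\nabla_\Ab u-pu.
\]

\begin{proposition}\label{prop:key}
For every $u\in H^1_\Ab(U)$,
\begin{multline}\label{eq:key}
  \int_U\bigl(|\nabla_\Ab u|^2-\mu(m)|u|^2\bigr)\dd x\\
  \geq\int_{U_0}\Bigl(|X-\tau Y|^2+(1-\tau^2)|Y|^2+\tau(B-b)|u|^2\Bigr)\dd x.
\end{multline}
All three terms on the right are non-negative.
\end{proposition}

\begin{proof}
The signs follow from Lemma~\ref{lem:tau}. Multiplying $u$ by cut-offs at
infinity and using Fatou's lemma, we may assume that $u$ vanishes outside a
bounded set.

\textbf{Step 1 (The current).} Let $\rho=|u|^2$,
$j=\im(\overline u\,\nabla_\Ab u)$ and $J=(j_2,-j_1)$. Then $\rho\in W^{1,1}(U)$
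and $J\in L^1(U)$. Write $\partial_k^\Ab=\partial_k-\ii A_k$. Since
$[\partial_1^\Ab,\partial_2^\Ab]=-\ii B$,
\begin{equation}\label{eq:divJ}
  \Div J=2\im\bigl(\overline{\partial_1^\Ab u}\,\partial_2^\Ab u\bigr)-B\rho.
\end{equation}
This is a direct computation for smooth $u$. By approximation it holds in the
sense of distributions for $u\in H^1_{\mathrm{loc}}(U)$. In particular
$\Div J\in L^1_{\mathrm{loc}}(U)$ and
\begin{equation}\label{eq:vort}
  |\Div J+B\rho|\leq|\nabla_\Ab u|^2.
\end{equation}

\textbf{Step 2 (A pointwise identity).} With $\lambda=\mu(m)$, set
\[
  E=|\nabla_\Ab u|^2-\lambda\rho-\bigl(\tau\Div J+\tau'J\cdot\nabla d\bigr)
  +\bigl(F\nabla\rho\cdot\nabla d+V\rho\bigr).
\]
The right-hand side of~\eqref{eq:divJ} has the same form in every positively
oriented orthonormal frame. So, almost everywhere in $U_0$,
\begin{align*}
  |\nabla_\Ab u|^2&=|gu+X|^2+|pu+Y|^2,\\
  \Div J&=2\re\bigl(\overline{(gu+X)}(pu+Y)\bigr)-B\rho,\\
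  J\cdot n&=p\rho+\re(\overline uY),\\
  \nabla\rho\cdot n&=2g\rho+2\re(\overline uX).
\end{align*}
We insert these formulas in $E$ and use~\eqref{eq:def} and~\eqref{eq:tauV}. The
coefficient of $\re(\overline uX)$ is $2g-2\tau p+2F=0$. The coefficient of
$\re(\overline uY)$ is $2p-2\tau g-\tau'=0$. The coefficient of $\rho$ is
\[
  g^2+p^2-\lambda-2\tau gp+\tau B-\tau'p+2Fg+V=\tau(B-b).
\]
Therefore
\[
  E=|X|^2+|Y|^2-2\tau\re(\overline XY)+\tau(B-b)\rho\qquad\text{in }U_0,
\]
which is the integrand on the right of~\eqref{eq:key}.

Almost everywhere on $\{d=\ell\}$ we have $\nabla d=0$, and~\eqref{eq:vort} gives
$E\geq(b\tau+V-\lambda)\rho$. By~\eqref{eq:tauV},
$b\tau+V-\lambda=p^2+g^2-2\tau gp\geq0$ on $(0,\ell)$. By Lemma~\ref{lem:centre}
this inequality extends to $s=\ell$. Hence $E\geq0$ almost everywhere in $U$.

\textbf{Step 3 (Integration).} For small $\varepsilon>0$ let
$\chi_\varepsilon=\min\{(d/\varepsilon-1)_+,1\}$. Then $\chi_\varepsilon u$ has
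compact support in $U$. We use $\int\Div(\chi_\varepsilon\tau J)=0$, and
Lemma~\ref{lem:depth} with $\phi=\chi_\varepsilon\rho$. This gives
\begin{equation}\label{eq:cutoff}
  \int_U\chi_\varepsilon\bigl(|\nabla_\Ab u|^2-\lambda\rho\bigr)\dd x
  \geq\int_U\chi_\varepsilon E\dd x
  +\int_U(F\rho\nabla d-\tau J)\cdot\nabla\chi_\varepsilon\dd x.
\end{equation}
Since $\tau(0)=F(0)=0$, the last integral is bounded in absolute value by
\[
  C\int_{\{0<d<2\varepsilon\}}(\rho+|J|)\dd x,
\]
which tends to $0$. Monotone convergence now yields~\eqref{eq:key}.
\end{proof}

\section{Optimality of the disk and its exterior}\label{sec:opt}

\subsection{The optimal angular momentum}

We first show that every real angular momentum can be realized on $\cM$ by fields
that are at least $b$.

\begin{lemma}\label{lem:unique}
There is exactly one admissible $m$, and it is the unique minimizer $m^\sharp$ of
$\mu$. Moreover,
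\[
  \inf\{\lambda_1(\Ab,\cM)\colon\Ab\in C^1(\cM;\R^2),\ \curl\Ab\geq b\}
  \leq\Lambda(b,R).
\]
\end{lemma}

\begin{proof}
Let $m'\geq0$ and choose an integer $k\geq m'$. Let $\eta$ be smooth and
non-decreasing, with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on
$[1,+\infty)$. In polar coordinates on $\cM$, put
\[
  \Ab_\varepsilon=b\Ab_0+(k-m')\eta(r/\varepsilon)\nabla\theta,\qquad
  u_\varepsilon=(2\pi)^{-1/2}\eta(r/\varepsilon-1)f_{m'}(r)\ee^{\ii k\theta}.
\]
In the interior case with $m'=0$ we take instead $\Ab_\varepsilon=b\Ab_0$ and
$u_\varepsilon=(2\pi)^{-1/2}f_0$. Then $\curl\Ab_\varepsilon\geq b$, and
\[
  \int_\cM|u_\varepsilon|^2\dd x\to1,\qquad
  \int_\cM|\nabla_{\Ab_\varepsilon}u_\varepsilon|^2\dd x\to\mu(m')
  \qquad(\varepsilon\to0).
\]
Indeed, in the exterior case the cut-offs equal $1$ on $\cM$ for small
$\varepsilon$. In the interior case with $m'>0$ they produce errors
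$\cO(\varepsilon^{2m'})$ by~\eqref{eq:regular}. Taking for $m'$ a minimizer of
$\mu$ proves the last assertion.

Now let $m$ be admissible, and apply Proposition~\ref{prop:key} to $U=\cM$,
$\Ab_\varepsilon$ and $u_\varepsilon$. Here $d=\delta_0$ and
$|Y|=|m'-m|\,|u_\varepsilon|/r$. In the limit we obtain
\[
  \mu(m')-\mu(m)\geq(m'-m)^2\int_I(1-\tau^2)\frac{f_{m'}^2}r\dd r.
\]
The right-hand side is positive for $m'\neq m$. By Lemma~\ref{lem:adm},
minimizers exist, are non-negative and are admissible. So $m$ is the only one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:key} with $m=m^\sharp$ gives~\eqref{eq:main}, and
Lemma~\ref{lem:unique} shows that the constant is optimal.

Assume now that $U$ is connected and that $u\neq0$ has Rayleigh quotient
$\Lambda(b,R)$. Then $u$ is an eigenfunction, so $u\in W^{2,q}_{\mathrm{loc}}(U)$
for all $q<+\infty$. By~\eqref{eq:key} we have $X=Y=0$ and $(B-b)\rho=0$ in
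$U_0$. It follows that
\begin{equation}\label{eq:rigid}
  \nabla\rho=2g\rho\nabla d,\qquad J=p\rho\nabla d\qquad\text{in }U_0.
\end{equation}
In particular $\rho/f(d)^2$ is constant on each component of $U_0$.

These constants cannot all vanish. Otherwise $u$ would vanish near $\partial U$.
Integrating~\eqref{eq:vort}, after a cut-off at infinity, would then give
$\int|\nabla_\Ab u|^2\geq b\int|u|^2$, contrary to~\eqref{eq:below}. Let $U_1$ be
a component of $U_0$ on which $\rho>0$. There $B=b$.

By~\eqref{eq:rigid}, $J-\frac12\nabla\rho=(p-g)\rho\nabla d$, and $p-g>0$. Hence
$d\in W^{2,q}_{\mathrm{loc}}(U_1)$. Locally in $U_1$ we have
$j/\rho=\nabla\arg u-\Ab$, and so $\Div(J/\rho)=-b$. With~\eqref{eq:rigid}
and~\eqref{eq:ode} this reads
\[
  p\,\Delta d+p'=-b=p'+p\,\frac{w'}w.
\]
The function $p$ has at most one zero, and the level sets of $d$ in $U_0$ have
measure zero. Thus $\Delta d=(w'/w)(d)$ almost everywhere in $U_1$.

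Choose $a\in S$ such that $z=d-\delta_a\geq0$ vanishes somewhere in $U_1$. Near
any zero of $z$ in $U_1$, \eqref{eq:model-lap} shows that $\Delta z=cz$ with a
bounded function $c$. By the strong maximum principle~\cite[Thm.~9.6]{GT}, the
zero set of $z$ in $U_1$ is open. It is also closed, so $d=\delta_a$ in $U_1$.

It follows that $U_1$ is an open and relatively closed subset of the connected
set $\{0<\delta_a<\ell\}$, and so the two sets coincide. By continuity $d=0$ on
the circle $|x-a|=R$, which therefore does not meet $U$. Since $U$ is connected,
$U=a+\cM$. Finally, $B=b$ on the dense subset $U_1$, and hence on $U$.\qed

\subsection{Proof of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:HM}}

We will use the known expansions
\begin{equation}\label{eq:known}
  \lambda_1(b,\disk_1)=\Theta_0b-C_1b^{1/2}+\cO(1),\qquad
  \lambda_1(b,\disk_1^\ext)=\Theta_0b+C_1b^{1/2}+\cO(1)
\end{equation}
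as $b\to+\infty$; see~\cite[Thm.~5.3.1]{FHb} and~\cite[Thm.~1.1]{HKN}. By scaling
we may take $R=1$.

(i) The function $\mu$ is continuous, has a unique minimizer, and stays away from
its infimum for large $|m|$. Hence $\inf_\Z\mu=\inf_\R\mu$ if and only if
$m^\sharp\in\Z$. The claim follows from Theorem~\ref{thm:main}, including the
optimality of the constant.

(ii) The first statement follows from Lemmas~\ref{lem:adm}
and~\ref{lem:unique}.

The eigenvalue $\mu(m)$ is jointly continuous in $(m,b)$. The bounds for large
$|m|$ in the proof of Lemma~\ref{lem:adm} are locally uniform in $b$, so
$m^\sharp$ is a locally bounded function of $b$. By uniqueness it is continuous.
It remains to see that it tends to $+\infty$ with $b$.

We already know that $m^\ext>b/2$. In the interior case let $b\geq64$ and
$0\leq m\leq b/16$. Then $P_m^2\geq b^2/64\geq b$ on $[\frac12,1]$,
and~\eqref{eq:IMS} gives $\mu(m)\geq b-12$. By~\eqref{eq:known} this exceeds
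$\lambda_1(b,\disk_1)$ for large $b$. So there is $b_0$ such that
\begin{equation}\label{eq:mlarge}
  m^\inn>b/16\qquad\text{for }b\geq b_0.
\end{equation}
The intermediate value theorem provides the sequences $\beta_n$.

(iii) Suppose that $m=m^\sharp>0$. Then~\eqref{eq:stat} says that
$\int_Ir^{-1}f_m^2\dd r=b/(2m)$. We use~\eqref{eq:shift} with $m'$ the integer
nearest to $m$, and find
\[
  \lambda_1(b,\cM^\sharp)-\Lambda^\sharp(b,1)\leq\frac b{8m^\sharp}.
\]
In the exterior case the right-hand side is less than $\frac14$. In the interior
case it is less than $2$ for $b\geq b_0$, by~\eqref{eq:mlarge}. For $b<b_0$ the
left-hand side is less than $b_0$, by~\eqref{eq:below}. Together
with~\eqref{eq:main}, this completes the proof of Theorem~\ref{thm:uniform}.

For large $b$, Corollary~\ref{cor:HM} follows from (iii) and~\eqref{eq:known}.
For $b$ in a bounded interval it follows from $\lambda_1\geq0$ after enlarging
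$C$.\qed

\appendix

\section{Robin and Steklov eigenvalues}\label{sec:robin}

For $\sigma\geq0$, let $\Lambda_\sigma^\sharp(b,R)$ be the infimum over $m\in\R$
of the lowest eigenvalue of the form $\q_m(f)-\sigma R|f(R)|^2$. Also let
\[
  \Sigma^\sharp(b,R)=\inf_{m\in\R}\ \inf_{f(R)\neq0}\frac{\q_m(f)}{R|f(R)|^2}.
\]

\begin{theorem}
Let $U$ and $\Ab$ be as in Theorem~\ref{thm:main}, and assume that $\partial U$
is compact and Lipschitz. Then, for all $\sigma\geq0$ and $u\in H^1_\Ab(U)$,
\begin{equation}\label{eq:robin}
  \int_U|\nabla_\Ab u|^2\dd x-\sigma\int_{\partial U}|u|^2\dd\mathcal H^1
  \geq\Lambda^\sharp_\sigma(b,R)\int_U|u|^2\dd x.
\end{equation}
In particular, the lowest magnetic Steklov eigenvalue of $U$ is at least
$\Sigma^\sharp(b,R)$. Both constants are optimal.
\end{theorem}

\begin{proof}
We go through the changes in Sections~\ref{sec:model} and~\ref{sec:comparison}.

The boundary term lowers the eigenvalues, so~\eqref{eq:below} still holds. By the
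trace inequality, \eqref{eq:IMS} holds in the exterior case with $P_m^2$ replaced
by $P_m^2-C(\sigma,R)$. Formulas~\eqref{eq:eps} and~\eqref{eq:shift} are
unchanged. Hence there is a minimizing $m$, and it is admissible.

In~\eqref{eq:ode} we now have $g(0)=-\sigma$, so $\tau(0)=0$ and $F(0)=\sigma$.
Lemmas~\ref{lem:centre} and~\ref{lem:tau} do not use the value of $g(0)$. The
proof of Lemma~\ref{lem:F} only needs $H(0)\geq0$. We therefore arrive
at~\eqref{eq:cutoff}, with $\lambda=\Lambda_\sigma^\sharp$ and $E\geq0$. Its last
term now equals
\[
  \sigma\int_U\rho|\nabla\chi_\varepsilon|\dd x+o(1).
\]
Let $\nu$ be the outer normal of $U$. For $Z\in C^1_c(\R^2;\R^2)$ with
$|Z|\leq1$,
\[
  \int_{\partial U}\rho\,Z\cdot\nu\dd\mathcal H^1
  =\lim_{\varepsilon\to0}\int_U\chi_\varepsilon\Div(\rho Z)\dd x
  \leq\liminf_{\varepsilon\to0}\int_U\rho|\nabla\chi_\varepsilon|\dd x.
\]
The supremum of the left-hand side over $Z$ is
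$\int_{\partial U}\rho\dd\mathcal H^1$. This proves~\eqref{eq:robin}.

For $\sigma=\Sigma^\sharp$ we have $\Lambda^\sharp_\sigma\geq0$, which gives the
Steklov bound. Optimality follows from the potentials and trial functions in the
proof of Lemma~\ref{lem:unique}, with $f_{m'}$ replaced by the corresponding
Robin or Steklov eigenfunction.
\end{proof}

\end{document}
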